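\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Design of magnetic surface traps for cold atoms at the limit of power efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least electrical power with which conductors on one side of a plane can form a magnetic trap. For resistivity $\rho$ and a distance $d$ between the plane and the atoms, a quadrupole of gradient $b$ needs at least $128\pi\rho d^3b^2/\mu_0^2$. A trap of depth $D$ needs at least $32\pi\tau^5\rho dD^2/\mu_0^2$, where $\tau$ is the golden ratio. Both limits hold for arbitrary three-dimensional currents and are attained by explicit ones. We also obtain the exact limits for plates of finite size and for Ioffe-Pritchard traps. For a copper plate 2~mm thick and 48~mm across, the minimum power for 1000~G/cm at 2~mm is 6.7~W. We specify a winding of this size that needs 9.9~W, and another that gives 3000~G/cm with 0.68~kW. An earlier trap of the same size was rated at about 1~kW for 1000~G/cm. The results are analytical, and the windings have not been built.
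\end{abstract}

\maketitle

\section{Introduction}

Magnetic traps for neutral atoms become stiffer and less power-hungry as their conductors are brought closer to the cloud. Atom chips take this furthest \cite{fortagh}, and mm-scale structures inside the vacuum have produced condensates with a few watts \cite{wang}. A flat set of conductors behind a thin window is easier to install and to cool, and it leaves one side of the cloud open. Two concentric, opposed currents are enough to make a field zero above such a surface \cite{weinstein,jian}. Trypogeorgos \emph{et al.}\ \cite{source} used this arrangement in a cloverleaf trap designed for more than 1000~G/cm at 2~mm from a copper plate, with a power of about 1~kW. Planar coils have since been developed for magneto-optical traps \cite{chen,yu}; a recent one gives 11.7~G/cm at 6.5~mm with 0.56~W \cite{gao}. Each of these designs was optimised within a chosen family of shapes, which leaves open how much better a different shape could be.

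The corresponding question for the central field of a solenoid is answered by the classical Kelvin current distribution \cite{montgomery}. Fourier methods and optimisation of the current density are standard for the gradient coils of magnetic resonance imaging \cite{turner,poole}, and circular currents on discs have been optimised for magnetic particle imaging \cite{sattel}. We borrow these ideas. For atom traps, Saint \emph{et al.}\ \cite{saint} found that two coplanar loops, with the field curvature cancelled, need 54 times the power of an anti-Helmholtz pair. The closest work to ours is that of Liska, Jelinek and Capek \cite{liska}, who posed the problem of the best trap at fixed dissipation and computed bounds numerically for surfaces surrounding the atoms. They use the local curvature in place of the depth, and they exclude traps with a field zero.

Here we solve the one-sided problem in closed form, for the gradient and for the true depth, with no assumption about the shape or symmetry of the currents. We then design windings that come close to the limits in the space occupied by the trap of Ref.~\cite{source}. We assume that the whole field comes from steady currents in ohmic, non-magnetic conductors on one side of the atoms, and we neglect gravity. All numbers are evaluations of the formulae below with $\rho=1.7\times10^{-8}~\Omega$m. We report no simulations or measurements.

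\subsection{Principle of operation}

Put the atoms at the origin and the conductors at $z=-\zeta$ with $\zeta\ge d$. Let the conductivity be a bounded function $\sigma(\zeta)$, which covers a plate, a stack of layers or a half-space. The current density $\bm J$ is any divergence-free field with finite power $P=\int|\bm J|^2\sigma^{-1}dV$.

Take the Fourier transform in $x$ and $y$, with $\bm k=k\hat{\bm k}$ and $\hat{\bm k}=(\cos\alpha,\sin\alpha,0)$. Above the conductors the Biot-Savart law gives
\begin{equation}
\tilde B_z=\frac{\mu_0}{2}\int j\,e^{-k(z+\zeta)}d\zeta,\qquad j=i(\hat{\bm k}\times\tilde{\bm J})_z ,
\end{equation}
and $\nabla\times\bm B=0$ gives $\tilde{\bm B}_\perp=-i\hat{\bm k}\tilde B_z$. Define $w$ and $f$ by
\begin{equation}
w(k)=\int\sigma e^{-2k\zeta}d\zeta,\qquad \int j\,e^{-k\zeta}d\zeta=\frac{4\pi}{\mu_0}wf .
\end{equation}
With the pairing and norm
\begin{equation}
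\langle g,f\rangle=\int_0^\infty\! kw\,dk\int_0^{2\pi}\!\frac{d\alpha}{2\pi}\,gf,\qquad \|f\|^2=\langle f^*,f\rangle,
\end{equation}
the field is
\begin{equation}
\bm B(\bm x)=\big\langle(\bm e_z-i\hat{\bm k})\,e^{i\bm k\cdot\bm x-kz},f\big\rangle .
\label{eq:field}
\end{equation}
Since $|j|\le|\tilde{\bm J}|$, Parseval's theorem and the Cauchy-Schwarz inequality in $\zeta$ give
\begin{equation}
P\ge\frac{8\pi}{\mu_0^2}\|f\|^2 .
\label{eq:power}
\end{equation}
Equality holds for the current that is horizontal, divergence-free in each layer, and has $j=(4\pi/\mu_0)\sigma e^{-k\zeta}f$. This current is real when $f(-\bm k)=f(\bm k)^*$, as it will be below.

Every linear property of the field thus has the form $\langle g,f\rangle$, and we call $g$ its symbol. If orthogonal symbols $g_i$ have prescribed values $c_i$, Bessel's inequality gives
\begin{equation}
\|f\|^2\ge\sum_i\frac{c_i^2}{\|g_i\|^2},
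\label{eq:bessel}
\end{equation}
with equality for $f=\sum_i c_ig_i^*/\|g_i\|^2$.

Let $G_{ij}=\partial_iB_j$ at the origin; this tensor is symmetric and traceless. From Eq.~\eqref{eq:field} the symbols are
\begin{equation}
\begin{aligned}
B_z&:\ 1, & G_{zz}&:\ -k,\\
B_x&:\ -i\cos\alpha, & G_{xz}&:\ ik\cos\alpha,\\
B_y&:\ -i\sin\alpha, & G_{yz}&:\ ik\sin\alpha,\\
G_{xx}-G_{yy}&:\ k\cos2\alpha, & 2G_{xy}&:\ k\sin2\alpha .
\end{aligned}
\label{eq:symbols}
\end{equation}
Their inner products involve the moments
\begin{equation}
m_n=\int_0^\infty k^nw\,dk=n!\int\frac{\sigma\,d\zeta}{(2\zeta)^{n+1}} .
\label{eq:moments}
\end{equation}
Set $a=m_2/m_1$ and $\Delta=\|k-a\|^2=m_3-m_2^2/m_1$. In a quadrupole trap $\bm B(0)=0$, so $k$ may be replaced by $k-a$ in the symbols of $G_{zz}$, $G_{xz}$ and $G_{yz}$. All eight symbols are then orthogonal. The exact minimum power for a given $G$ is therefore
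\begin{multline}
P_{\min}(G)=\frac{8\pi}{\mu_0^2}\bigg[\frac{G_{zz}^2+2G_{xz}^2+2G_{yz}^2}{\Delta}\\
+\frac{2(G_{xx}-G_{yy})^2+8G_{xy}^2}{m_3}\bigg].
\label{eq:tensor}
\end{multline}

We can now decide which quadrupole is best. The Cauchy-Schwarz inequality applied to Eq.~\eqref{eq:moments} gives $m_2^2\le\frac23m_1m_3$, that is, $\Delta\ge m_3/3$. Also
\begin{multline}
\tr G^2=\tfrac32G_{zz}^2+2G_{xz}^2+2G_{yz}^2\\+\tfrac12(G_{xx}-G_{yy})^2+2G_{xy}^2 .
\label{eq:trace}
\end{multline}
Comparing term by term, the bracket in Eq.~\eqref{eq:tensor} is at least $2\tr G^2/(3\Delta)$. Let $b$ be the largest modulus of an eigenvalue of $G$. The other two eigenvalues have a sum of modulus $b$, so $\tr G^2\ge3b^2/2$ and
\begin{equation}
P\ge\frac{8\pi b^2}{\mu_0^2\Delta}.
\label{eq:main}
\end{equation}
Equality requires a quadrupole symmetric about the normal to the surface. The weakest gradient of any quadrupole is at most $b/2$ and $|\det G|\le b^3/4$, so the same trap also maximises these two quantities at fixed power.

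For a plate $d\le\zeta\le d'$ of resistivity $\rho$ we have $a=(1/d+1/d')/2$, and Eq.~\eqref{eq:main} becomes
\begin{equation}
P\ge\frac{128\pi\rho\,b^2}{\mu_0^2\,(1/d-1/d')(1/d^2+1/d'^2)} .
\label{eq:plate}
\end{equation}
The limit $d'\to\infty$ gives $P\ge128\pi\rho d^3b^2/\mu_0^2$ for every one-sided quadrupole trap. For 1000~G/cm at 2~mm this is 3.46~W. A plate 2~mm thick needs 5.54~W.

The optimal current has $f\propto k-a$. In real space it is azimuthal, with
\begin{equation}
J_\phi\propto\sigma\,(\gamma-a\beta),\qquad\beta=\frac{r}{R^3},\quad\gamma=\frac{3r\zeta}{R^5},
\label{eq:current}
\end{equation}
where $r$ is the cylindrical radius and $R^2=r^2+\zeta^2$. Here $\beta$ is the Kelvin distribution. The current reverses on $R^2=3\zeta/a$, which is a sphere of diameter $3/a$ passing through the atoms. It extends to infinity but has finite power, so finite coils approach the bound as closely as desired.

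If a mirror image of the conductors is added on the other side of the atoms, the best axial gradient comes from antisymmetric currents $J_\phi\propto\pm\sigma\gamma$. No projection is needed, and $\Delta$ is replaced by $2m_3$. Giving up one side therefore multiplies the minimum power by $2m_3/\Delta$, which is 4 for a half-space and never more than 6. This is far below the factor found in Ref.~\cite{saint} for thin loops with the additional condition on the curvature.

\section{Depth and bias field}

In this section the conductor is the half-space $\zeta\ge d$, so the lower bounds on $P$ apply to every one-sided trap. We measure lengths in units of $2d$. After rescaling $f$, the weight $kw$ becomes $e^{-k}$ and Eq.~\eqref{eq:power} reads
\begin{equation}
P\ge\frac{32\pi\rho d}{\mu_0^2}\|f\|^2 .
\label{eq:half}
\end{equation}

\subsection{Depth of the trap}

The depth $D$ is the smallest rise of $|\bm B|$ above its central value that an atom must climb to reach infinity or the face of the conductors. It depends on the field far from the centre and is not linear in the current. We bound it using one escape path, and then find a current for which no other path is easier.

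Consider the point at height $z>0$ on the axis and any unit vector $\bm n$. The quantity $\bm n\cdot[\bm B(z)-\bm B(0)/(1+z)]$ has the symbol $(n_z-i\bm n\cdot\hat{\bm k})[e^{-kz}-1/(1+z)]$. The squared norm of this symbol is at most
\begin{equation}
\frac1{1+2z}-\frac1{(1+z)^2}=\frac{z^2}{(1+2z)(1+z)^2}.
\end{equation}
The maximum occurs where $z^2=z+1$, at $z=\tau=(1+\sqrt5)/2$, and equals $\tau^{-5}$. Hence $|\bm B(z)|\le|\bm B(0)|+\tau^{-5/2}\|f\|$ along the whole axis, and
\begin{equation}
P\ge\frac{32\pi\tau^5\rho d}{\mu_0^2}D^2 .
\label{eq:depth}
\end{equation}
This holds with or without a bias field. For copper at 2~mm it allows at most 65~G at 1~W.

To show that Eq.~\eqref{eq:depth} is attained, take $f=1-\tau^2e^{-k\tau}$, for which $\|f\|=\tau^{-1/2}$. We must show that $D\ge\tau^{-3}$. Put $s_1=1+z$, $s_2=s_1+\tau$ and $L_i=(r^2+s_i^2)^{1/2}$. Equation~\eqref{eq:field} gives
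\begin{equation}
\begin{gathered}
\bm B=\nabla\ln(L_1+s_1)-\tau^2\nabla\ln(L_2+s_2),\\
B_z=1/L_1-\tau^2/L_2 ,
\end{gathered}
\end{equation}
which vanishes at the origin. The origin is enclosed by the sphere $L_2=\tau L_1$ together with the face $s_1=1/2$. It is enough to show that $|\bm B|\ge\tau^{-3}=0.236\ldots$ on this closed surface.

On the sphere, the triangle inequality $L_2-L_1\le\tau$ gives $L_1\le\tau^2$. Therefore $|B_z|=1/(\tau L_1)\ge\tau^{-3}$.

On the face, $s_2=\tau^3/2$ and $L_2^2=L_1^2+\tau^3$, and the part inside the sphere has $L_1\le\tau$. If $L_1\le2/3$, then $B_z\ge3/2-2/\tau>0.26$. For larger $L_1$, write $\cos\theta_i=s_i/L_i$. The vector $\nabla\ln(L_i+s_i)$ has length at least $1/L_i$ and makes an angle $\theta_i/2$ with the axis. The component of $\bm B$ perpendicular to the first of these vectors gives
\begin{equation}
|\bm B|\ge\frac{\tau^2}{L_2}\sin\frac{\theta_1-\theta_2}{2}\ge\frac{\tau^3r}{2L_1L_2^2},
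\end{equation}
where we used $\sin(\theta_1-\theta_2)=\tau r/(L_1L_2)$. For $2/3\le L_1\le1$ we have $r/L_1\ge\sqrt7/4$ and $L_2^2\le2\tau^2$, so $|\bm B|\ge\tau\sqrt7/16>0.26$. For $1\le L_1\le\tau$ we have $r/L_1\ge\sqrt3/2$ and $L_2\le\tau^2$, so $|\bm B|\ge\sqrt3/(4\tau)>0.26$. This proves that Eq.~\eqref{eq:depth} is sharp.

The trap with the best gradient is nearly as deep. It has $f=k-1$ and $\|f\|=b=1$. Writing $L=L_1$, $\theta=\theta_1$ and $s=s_1$, its field is $-\nabla[1/L+\ln(L+s)]$, so that
\begin{equation}
|\bm B|^2=\Big(\frac1{L^2}-\frac1L\Big)^2+\frac{\tan^2(\theta/2)}{L^2}.
\label{eq:gradfield}
\end{equation}
The origin is its only zero. The barrier on the axis is $1/4$, and $|\bm B|\ge1/4$ on the sphere $L=2$. We close this sphere with the plane $s=3/4$, the inner face of a window of thickness $d/2$. On this plane the first term of Eq.~\eqref{eq:gradfield} exceeds $1/16$ for $L\le0.82$. The second exceeds $1/16$ for $0.82\le L\le2$, because $16(L-\frac34)-L^2(L+\frac34)$ is concave and positive at both ends. In ordinary units the depth is thus exactly
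\begin{equation}
D=bd/2 ,
\end{equation}
even with the window in place. This is 100~G for 1000~G/cm at 2~mm, and it is a fraction $\tau^{5/2}/4=0.83$ of the greatest depth possible at that power.

\subsection{Ioffe-Pritchard traps}

Spin flips at the field zero are avoided by a bias field $\bm B(0)=B_0\bm n$. A minimum of $|\bm B|$ then requires $G\bm n=0$, so $G$ has eigenvalues $0$ and $\pm b_\perp$. The polynomials $1$, $k-1$ and $k^2-4k+2$ are orthogonal for the weight $e^{-k}$, with squared norms 1, 1 and 4. Equations~\eqref{eq:bessel} and \eqref{eq:symbols} therefore give $\|f\|^2\ge E$, where
\begin{align}
E={}&B_z^2+2B_x^2+2B_y^2+(G_{zz}+B_z)^2\nonumber\\
&+2(G_{xz}+B_x)^2+2(G_{yz}+B_y)^2\nonumber\\
&+(G_{xx}-G_{yy})^2+4G_{xy}^2 .
\end{align}
Choose axes with $\bm n=(\cos\chi,0,\sin\chi)$ and let $\bm e=(-\sin\chi,0,\cos\chi)$. Then $G=b_1(\bm{ee}-\bm e_y\bm e_y)+b_2(\bm e\bm e_y+\bm e_y\bm e)$ with $b_1^2+b_2^2=b_\perp^2$, and
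\begin{align}
E={}&2b_\perp^2(1+\sin^2\chi)+2B_0^2(2-\sin^2\chi)\nonumber\\
&-2B_0b_1\sin\chi\cos^2\chi .
\end{align}
It follows that $E-2b_\perp^2\ge2(b_\perp^2\sin^2\chi-B_0b_\perp|\sin\chi|+B_0^2)\ge0$. Every one-sided Ioffe-Pritchard trap therefore needs $P\ge256\pi\rho d^3b_\perp^2/\mu_0^2$.

For a bias parallel to the surface ($\chi=0$) we can also prescribe the axial curvature $C=\partial_x^2B_x$, whose symbol is $ik^2\cos^3\alpha$. The combination $C-3G_{xz}-\frac32B_x$ has the symbol
\begin{equation}
\tfrac i4\big[3(k^2-4k+2)\cos\alpha+k^2\cos3\alpha\big].
\end{equation}
This is orthogonal to all the symbols in Eq.~\eqref{eq:symbols} and has squared norm $15/8$. Since $G_{xz}=0$, the exact minimum in ordinary units is
\begin{equation}
P=\frac{128\pi\rho d^3}{\mu_0^2}\bigg[2b_\perp^2+\frac{B_0^2}{d^2}+\frac8{15}\Big(2dC-\frac{3B_0}{4d}\Big)^2\bigg].
\end{equation}
The Hessian of $|\bm B|$ is $(G^2)_{ij}/B_0+\partial_i\partial_jB_x$. For fixed $b_\perp>0$ and $C>0$ it is positive definite when $B_0$ is small enough, so the optimal current then forms a true trap. Taking $C$ and $B_0$ small shows that the constant 256 cannot be improved. A radial gradient of 1000~G/cm at 2~mm costs at least 6.9~W.

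\section{Design of the wound surface trap}

We now confine the current to an annulus $r_1\le r\le r_2$, $\zeta_1\le\zeta\le\zeta_2$. For any current distribution the Biot-Savart law gives
\begin{equation}
B_z(0)=\frac{\mu_0}{4\pi}\!\int\! J_\phi\beta\,dV,\quad -G_{zz}=\frac{\mu_0}{4\pi}\!\int\! J_\phi\gamma\,dV .
\label{eq:bs}
\end{equation}
When $B_z(0)=0$ we may replace $\gamma$ by $\gamma-a\beta$ for any $a$. Let $n_1$, $n_2$ and $n_3$ be the integrals of $\beta^2$, $\beta\gamma$ and $\gamma^2$ over the cross section with measure $r\,dr\,d\zeta$. With $a=n_2/n_1$, the Cauchy-Schwarz inequality gives
\begin{equation}
P\ge\frac{8\pi\rho\,G_{zz}^2}{\mu_0^2\,\delta},\qquad\delta=n_3-\frac{n_2^2}{n_1}.
\label{eq:annulus}
\end{equation}
Equality holds for the current of Eq.~\eqref{eq:current}, restricted to the annulus and with this value of $a$. Write $[F]=F(r_2,\zeta_2)-F(r_1,\zeta_2)-F(r_2,\zeta_1)+F(r_1,\zeta_1)$ and $\tan\psi=\zeta/r$. Then
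\begin{equation}
\begin{aligned}
n_1&=-\Big[\frac{3\psi+\sin\psi\cos\psi}{8r}\Big],\quad n_2=\Big[\frac{2R^2-\zeta^2}{8R^4}\Big],\\
n_3&=-\frac3{512}\Big[\frac{20\psi-5\sin4\psi+4\sin^32\psi}{r^3}\Big].
\end{aligned}
\end{equation}

The rings of Ref.~\cite{source} lie within $1\le r\le24$~mm and $2\le\zeta\le4$~mm. For this annulus $n_1=0.059718$~mm$^{-1}$, $n_2=0.022202$~mm$^{-2}$ and $n_3=0.012272$~mm$^{-3}$. Hence $\delta=4.018\times10^{-3}$~mm$^{-3}$, and the minimum power for 1000~G/cm is 6.73~W.

A tilted or asymmetric quadrupole cannot do better. Split $\bm J$ into its average over rotations about the axis and a remainder. Both parts are divergence-free, both give $\bm B(0)=0$, and their powers add. The average produces $G_{zz}$ and obeys Eq.~\eqref{eq:annulus}. The remainder produces the other four components and obeys Eq.~\eqref{eq:tensor} for the infinite plate, which has $\rho\Delta=4.883\times10^{-3}$~mm$^{-3}$. Since $\delta>\frac23\rho\Delta$, comparison with Eq.~\eqref{eq:trace} shows that Eq.~\eqref{eq:annulus} holds with $b$ in place of $G_{zz}$.

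At high power the local heating matters more than the total. If $|\bm J|\le J_m$, Eq.~\eqref{eq:bs} gives, for every $a$,
\begin{equation}
|G_{zz}|\le\frac{\mu_0J_m}{2}\iint|\gamma-a\beta|\,r\,dr\,d\zeta .
\label{eq:peak}
\end{equation}
Equality holds for $J_\phi=J_m\,\mathrm{sgn}(\gamma-a\beta)$, with $a$ chosen to make $B_z(0)=0$. The best current again reverses on a sphere through the atoms.

\subsection{Construction of the trap}

We approximate the optimal currents by a few sections of insulated copper tape, connected in series. As is usual in solenoid design \cite{montgomery}, each section is treated as a uniform azimuthal current with a copper filling factor $\lambda$. The pitch of the turns and the joints between sections are neglected. For a section with $N$ turns and cross section $A$, Eq.~\eqref{eq:bs} leads to the coefficients
\begin{equation}
\begin{gathered}
u=\frac NA\Big[\zeta\arsinh\frac r\zeta\Big],\qquad v=\frac NA\Big[\frac rR-\arsinh\frac r\zeta\Big],\\
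y=\frac{N^2(r_1+r_2)}{2A}.
\end{gathered}
\label{eq:uvy}
\end{equation}
A current $I$ gives $B_z(0)=\frac12\mu_0I\sum u$ and $b=\frac12\mu_0I\sum v$, and the resistance is $(2\pi\rho/\lambda)\sum y$.

\begin{table}[b]
\caption{The three windings. Lengths are in mm, $u$ and $y$ in mm$^{-1}$, and $v$ in mm$^{-2}$. Negative $N$ denotes the opposite sense of winding.}
\label{tab:wind}
\begin{ruledtabular}
\begin{tabular}{lccrrrr}
 & $r$ & $\zeta$ & $N$ & $u$ & $v$ & $y$\\ \hline
A & 1--2 & 2--3 & 12 & 1.1131 & 0.9726 & 216\\
 & 2--3 & 2--3 & 4 & 0.5676 & 0.3385 & 40\\
 & 1--3 & 3--4 & 6 & 0.3629 & 0.2245 & 36\\
 & 5--10 & 2--4 & $-12$ & $-1.2818$ & $-0.1933$ & 108\\
 & 10--24 & 2--4 & $-13$ & $-0.7631$ & $-0.0301$ & 102.6\\ \hline
B & 1--9 & 2--4 & 56 & 6.1407 & 1.9871 & 980\\
 & 9--$23\frac17$ & 2--4 & $-99$ & $-6.1413$ & $-0.2797$ & 5569\\ \hline
C & 2--7 & 6.5--8.5 & 35 & 1.0322 & 0.2867 & 551.3\\
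 & 12--19 & 6.5--8.5 & $-22$ & $-1.0322$ & $-0.0813$ & 535.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:wind} lists three windings. Windings A and B fit the annulus of Ref.~\cite{source} and keep its central hole for a laser beam. Winding A follows Eq.~\eqref{eq:current}; its first three sections form a double pancake, and its finest pitch is 83~$\mu$m. Winding B follows Eq.~\eqref{eq:peak} and uses a single tape of pitch $1/7$~mm. Winding C fits the 2~mm thickness and 39~mm footprint of the coil of Ref.~\cite{gao}. In each case the field zero is displaced from its nominal position by $|\sum u|/\sum v$, which is about 1~$\mu$m or less.

\section{Calculated performance}

We take $\lambda=0.8$. Winding A has a resistance of 67~m$\Omega$ and gives 1000~G/cm at 12.1~A and 9.9~W. With solid copper it would need 7.9~W, so its shape has 85\% of the best possible efficiency in this annulus. No winding with the same filling factor can go below 8.4~W.

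The power of A is a hundred times lower than the figure quoted in Ref.~\cite{source}, but that figure refers to a complete device fed with several hundred amperes. To separate the effect of geometry, we apply Eq.~\eqref{eq:uvy} to the idealised rings of that work, of radii 1--2~mm and 3--24~mm. We take them to be complete and solid, with currents set to put the zero at 2~mm. They need 12.2~W, which is 1.8 times the minimum, and 169~A/mm$^2$ in the inner ring. Most of the saving thus comes from using complete turns at low current. One metre of 6~mm$^2$ twin cable adds only 0.8~W to winding A.

Winding B gives a large gain from geometry alone. It has $b=0.488\,\mu_0J/2$, where $J$ is the current density averaged over the section. The idealised rings have $b=0.094\,\mu_0J/2$, so B gives 5.2 times their gradient at the same peak current density. Its resistance is 0.87~$\Omega$, and it gives 3000~G/cm at 28~A and 0.68~kW, with $J=98$~A/mm$^2$.

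Little more is possible at this current density. Put $a=0.1$~mm$^{-1}$ in Eq.~\eqref{eq:peak} and measure lengths in mm. The integrand is $(r^2/R^3)|3\zeta/R^2-a|$. The sphere crosses the plate at radii between 7.48 and 10.2, whereas B reverses at $r=9$. The region where the signs disagree has area below 3.04, and there the integrand is below $0.03/7.48$; this region counts twice. The unused rim has area below 1.72 and integrand below $0.1/23$. Adding these contributions to 0.488 bounds the integral by 0.52. Winding B therefore reaches at least 93\% of the largest axial gradient allowed in the annulus.

The tape in B spans the full thickness $l$ and can be cooled on its back edge. The heat source $q=\rho J^2/\lambda$ is uniform. With the other faces insulated, the heat equation is one-dimensional and the largest temperature rise is
\begin{equation}
\Delta T=q\Big(\frac lh+\frac{l^2}{2\lambda\kappa}\Big).
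\end{equation}
For a thermal conductivity $\kappa=390$~W/(m\,K), and assuming a heat transfer coefficient $h=2\times10^4$~W/(m$^2$K) for direct water cooling, this is 22~K at 3000~G/cm. We have ignored the accompanying increase in $\rho$ of about 0.4\% per kelvin.

Winding C gives 11.7~G/cm at 6.5~mm with 0.91~A and 0.12~W, compared with the 0.56~W measured in Ref.~\cite{gao}. Part of this gain comes from the filling factor: at the copper fraction of that circuit board, about 0.27, winding C would need 0.35~W. By Eq.~\eqref{eq:plate}, no copper coil of this thickness can use less than 44~mW, however wide it is.

\section{Conclusion}

We have determined exactly the power needed for a given gradient, depth or Ioffe-Pritchard radial gradient when all conductors lie on one side of the atoms. The best quadrupole is axially symmetric, its current reverses on a sphere through the trap centre, and it needs at most six times the power of a two-sided trap. In the space of an existing mm-scale surface trap, simple windings are calculated to give the same gradient with about 10~W, or three times the gradient with less than the original power. Their depth has not been calculated, and their joints and cooling remain to be tested on a prototype. To pass the limits themselves one must lower the resistivity, move the conductors closer or around the atoms, or use magnetic materials.

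\end{document}
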